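# Homoenergetic solutions of the Boltzmann equation from molecular dynamics: arbitrary deformations and arbitrary times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $M$ hard spheres in a periodic cell deformed by $I+tA$, where the matrix $A$ may describe any shear, dilatation or compression. We prove that, in the Boltzmann–Grad limit, their velocity distribution converges to the homoenergetic solution of the Boltzmann equation. The convergence holds on every interval $[0,T]$ on which $\det(I+tA)>0$, and for every continuous initial distribution with a Gaussian upper bound. There is no smallness condition on the data, the deformation or the time. The internal energy, the kinetic stress, the heat flux and the Boltzmann entropy of the particle system also converge.

## 1. Introduction

In this paper we derive the homoenergetic solutions of the Boltzmann equation from Newton's laws. We start from an invariant manifold of molecular dynamics due to Dayal and James [6]. Fix a real $3\times3$ matrix $A$ and a lattice $\Gamma\subset\mathbb R^3$. To $M$ *simulated atoms* with positions $x_i(t)$ one attaches the *nonsimulated atoms*
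$$x_i(t)+(I+tA)\nu,\qquad \nu\in\Gamma\setminus\{0\}.\tag{1.1}$$
If the simulated atoms obey Newton's laws under the forces of all the atoms, then so do the others. This is called objective molecular dynamics. For simple shear it gives the Lees–Edwards boundary conditions [18].

The kinetic counterpart of (1.1) is the ansatz $f(t,x,v)=g(t,v-L(t)x)$ with $L(t)=A(I+tA)^{-1}$. It reduces the Boltzmann equation to
$$\partial_tg-L(t)w\cdot\partial_wg=\mathbb Cg.\tag{1.2}$$
These *homoenergetic solutions* go back to Galkin and Truesdell, and their existence theory to Cercignani [4]. James, Nota and Velázquez [13] began the systematic study of their long time behavior, which was continued in [3, 10, 14, 16]. In [13] these solutions are interpreted as the form which the manifold (1.1) takes in kinetic theory, and it is proposed that their entropy relations be examined in molecular dynamics.

The link between (1.1) and (1.2) has rested on their common symmetry and on a formal passage to the limit [15]. To our knowledge no convergence theorem was available, even for short times. We prove one for hard spheres, for all $A$, for large data and for arbitrarily long times.

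Without deformation, the Boltzmann equation was derived for short times by Lanford [17]. Deng, Hani and Ma extended this to the lifespan of a regular solution, in the whole space [7] and on a fixed torus [8]. Finite range potentials are treated in [9, 19]. These theorems concern isolated systems, which conserve energy.

The gas (1.1) is driven, and its energy changes both in free flight and at collisions. We know no a priori bound for the energy of $M$ spheres, since a chain of order $\sqrt M$ spheres can wind around the cell and be compressed by it. Thus even the existence of the dynamics, with high probability, is part of what has to be proved.

Several ideas come from earlier work.

- From [7] we take the division of time into layers, in each of which only the correlated part of the distribution is expanded further. The correlation errors are those of Pulvirenti and Simonella [20].
- The use of one energy bound for all layers (Lemma 5.1) appears in [19]. So does the strategy of Section 6, which is to exclude crowded configurations and then integrate scattering parameters whose descendants have been hidden.

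We use none of these convergence theorems. The energy is controlled by a virial estimate for small groups of spheres, and the expansion is finite and involves only such groups. The virial estimate also takes the place of a bound on the number of collisions.

The paper is organized as follows. Section 2 states the results. Section 3 proves Gaussian bounds for (1.2), and Section 4 treats the hard sphere dynamics. Section 5 expands the correlations in diagrams, which are estimated in Section 6. The proofs are completed in Section 7, and Section 8 concerns the entropy.

## 2. Hard spheres in a deforming cell and main results

We fix $A$, $\Gamma$ and $T<\infty$ with $\det(I+tA)>0$ on $[0,T]$. The cell is $\mathbb T_t=\mathbb R^3/(I+tA)\Gamma$. The maps
$$(x,v)\mapsto(x+(I+tA)y,\ v+Ay),\qquad y\in\mathbb R^3,\tag{2.1}$$
are Galilean transformations which preserve the *peculiar velocity* $w=v-L(t)x$. We call them translations. The phase space $X_t$ is the quotient of $\mathbb R^6$ by the translations with $y\in\Gamma$. The variables $(x,w)$ identify it with $\mathbb T_t\times\mathbb R^3$.

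Spheres of diameter $\varepsilon$ move on straight lines. When two centers are at distance $\varepsilon$ in $\mathbb T_t$, we choose representatives with $x_*-x=\varepsilon\omega$ and apply the rule
$$v'=v+((v_*-v)\cdot\omega)\omega,\qquad v_*'=v_*-((v_*-v)\cdot\omega)\omega.\tag{2.2}$$
This is (1.1) for hard spheres. The motion is defined until a collision is grazing, two collisions are simultaneous, or collision times accumulate.

We use two classical facts, see [1] and [5, Chapter 4]. First, the flow preserves Lebesgue measure where it is defined, and it is stopped by grazing or simultaneous collisions only for a null set of data. These statements are local and hold in $X_t$. Second, for finitely many spheres in $\mathbb R^3$, accumulation also occurs only for a null set.

The Boltzmann equation is
$$\partial_tf+v\cdot\partial_xf=\mathbb Cf,\qquad \mathbb Cf=\int_{\mathbb R^3}\!\int_{S^2}((v-v_*)\cdot\omega)_+\,(f'f_*'-ff_*)\,d\omega\,dv_*.\tag{2.3}$$
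A *regular solution* is a continuous function on $[0,T]\times\mathbb R^6$ which is invariant under (2.1) for $y\in\Gamma$, solves (2.3) along characteristics, and satisfies
$$0\le f\le C_0e^{-\beta|w|^2}\quad\text{for some }C_0,\beta>0.\tag{2.4}$$
Its mass $\alpha=\int_{X_t}f$ is constant, and we assume $\alpha>0$. We take $M$ spheres with states $z_i=(x_i,v_i)$, whose diameter and initial probability density are given by
$$M\varepsilon^2=\alpha,\qquad \frac1{\mathcal Z}\prod_{i=1}^Mf(0,z_i)\prod_{i<j}\mathbf 1_{\operatorname{dist}(x_i,x_j)>\varepsilon}.\tag{2.5}$$
We write $O(\varepsilon^\infty)$ for a quantity which vanishes faster than every power of $\varepsilon$.

**Theorem 2.1.** *Let $g_0\not\equiv0$ be continuous, nonnegative and bounded by a Gaussian. Then (1.2) has a unique solution $g$ with initial value $g_0$ for which $f=g(t,w)$ is a regular solution. Let $M$ spheres be distributed according to (2.5). Their motion is defined on $[0,T]$ with probability $1-O(\varepsilon^\infty)$. For every measurable $\varphi$ of polynomial growth and every $\theta>0$,*
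$$\sup_{0\le t\le T}\mathbb P\left(\left|\frac1M\sum_{i=1}^M\varphi(w_i(t))-\frac{\int\varphi\, g(t)\,dw}{\int g(t)\,dw}\right|>\theta\right)=O(\varepsilon^\infty).$$

This follows from Proposition 3.1 and the next theorem, which also covers inhomogeneous flows.

**Theorem 2.2.** *Let $f$ be a regular solution, and let $M$ spheres be distributed according to (2.5). Their motion is defined on $[0,T]$ with probability $1-O(\varepsilon^\infty)$. For all $p,\theta>0$,*
$$\mathbb P\left(\left|\varepsilon^2\sum_{i=1}^M\varphi(z_i(t))-\int_{X_t}\varphi f(t)\right|>\theta\right)=O(\varepsilon^\infty),$$
*uniformly in $t\in[0,T]$ and in measurable $\varphi$ on $X_t$ with $|\varphi|\le(1+|w|)^p$.*

## 3. Gaussian bounds for homoenergetic solutions

**Proposition 3.1.** *For $g_0$ as in Theorem 2.1, equation (1.2) has a unique continuous solution on $[0,T]$ which satisfies a bound of the form (2.4).*

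The proof adapts ideas used for $A=0$ in [2, 11].

*Proof.* Let $K=1+2\sup_{[0,T]}\|L\|$, $b(t)=b_0e^{-Kt}$ with $b_0$ small, and $h=e^{b|w|^2}g$. Put $E=|w|^2+|w_*|^2$.

Under the measure $((w-w_*)\cdot\omega)_+d\omega$, the vector $w'$ is uniform on the sphere with diameter $[w,w_*]$. Hence $|w'|^2$ is uniform on a subinterval of $[0,E]$ centered at $E/2$. By convexity,
$$\int((w-w_*)\cdot\omega)_+e^{b|w'|^2}d\omega\le\pi|w-w_*|\frac{e^{bE}-1}{bE}\le Cb^{-1/2}e^{bE}.\tag{3.1}$$
By Carleman's representation and the symmetry between $w'$ and $w_*'$, the gain term is $\mathbb C^+(g,g)$, where
$$\mathbb C^+(g_1,g_2)(w)=2\int\frac{g_1(w')}{|w'-w|}\int_{y\perp w'-w,\ |y|\le|w'-w|}g_2(w+y)\,dy\,dw'.$$
Here $|w|^2=|w'|^2+|w+y|^2-|w'+y|^2$, and the integral of $e^{-b|w'+y|^2}$ over the disc is at most $\pi\min(|w'-w|^2,b^{-1})$. This and (3.1) give, for $q=\infty$ and $q=1$ respectively,
$$\|e^{b|w|^2}\mathbb C^+(g_1,g_2)\|_{L^q}\le Cb^{-1/2}\|h_1\|_{L^1}\|h_2\|_{L^q}.\tag{3.2}$$

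Let $\mathcal B$ be the space of continuous integrable functions vanishing at infinity. The linear part of the equation for $h$ has the coefficient $b'|w|^2-2b\,w\cdot Lw\le-b|w|^2$. Its evolution over a time $t$ therefore maps $(1+|w|)\mathcal B$ to $\mathcal B$ with norm $O(t^{-1/2})$, which controls the loss term. By contraction there is a unique local solution in $\mathcal B$, and it continues while its norm is bounded. It is nonnegative, because the same construction with $|g|$ in the gain term gives a nonnegative solution.

The damping also makes $|w|^2h$ integrable in $(t,w)$. This justifies differentiating $y(t)=\int g\phi\,dw$, where $\phi=(e^{b|w|^2}-1)/b$. Since $\partial_t\phi-Lw\cdot\partial_w\phi\le K\phi$, the linear terms contribute at most $Cy$. The inequality $2(e^a-1)\le a(e^a+1)$ for $a\ge0$ implies
$$2\,\frac{e^{a+a_*}-1}{a+a_*}-e^a-e^{a_*}\le2\,\frac{(e^a-1)(e^{a_*}-1)}{a+a_*}.$$
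By (3.1), the collisions then contribute at most $Cy\int g\phi|w|^{-1}dw$. If $b_0R^2\le1$, the last integral is at most $y/R+e\int|w|g\,dw$.

Mass and energy are bounded on $[0,T]$ by Gronwall's lemma. Thus $y'\le C_1y(1+y/R)$ and $y(0)\le y_0$, with $C_1,y_0$ independent of small $b_0$. Choose $R=2y_0e^{2C_1T}$ and $b_0\le R^{-2}$. Then $y\le R$, so $\|h\|_{L^1}$ is bounded. Now (3.2) and Gronwall's lemma bound $\|h\|_{L^\infty}$. Uniqueness in the class (2.4) follows because $b_0$ can be arbitrarily small. ∎

## 4. General properties of the hard sphere dynamics

From now on $\varepsilon$ is small and $\mu=\varepsilon^{-2}$. Statements about trajectories hold for almost every choice of the data.

### 4.1. Energy of a small group of spheres

The *impulse* of a collision is $|(v-v_*)\cdot\omega|$.

**Lemma 4.1.** *The motion of $k\le\varepsilon^{-1/2}$ spheres, started at any time in $[0,T]$, is defined on all of $[0,T]$. With $Y=\sum_i(1+|w_i|^2)$, for all $t,t'\in[0,T]$,*
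$$Y(t')\le(1+C\varepsilon k)e^{C|t-t'|}Y(t),\tag{4.1}$$
*and the sum of all impulses is at most $CkY(t)$.*

*Proof.* We localize a functional of the type used by Illner [12]. Let the nonzero vectors of the lattices $(I+tA)\Gamma$ be longer than $4r_0$. Let $\phi(d)$ equal $|d|$ near $0$, be smooth elsewhere, and vanish for $|d|\ge r_0$. Then $\phi+C|d|^2$ is convex for some $C$. Put
$$\Phi=\sum_{i<j}\nabla\phi(x_i-x_j)\cdot(v_i-v_j),$$
using nearest representatives. We have $|\Phi|\le CkY$, and $\Phi'\ge-CkY$ between collisions.

Consider a collision with $x_i-x_j=\varepsilon\omega$ and impulse $p$. It adds $p\omega$ to $v_i$ and $-p\omega$ to $v_j$, so the term $(i,j)$ increases by $2p$. The two terms involving a third sphere change by
$$p\,\omega\cdot(\nabla\phi(d+\varepsilon\omega)-\nabla\phi(d))\ge-C\varepsilon p.$$
Hence $\Phi$ increases by at least $p$. It follows that $\sum p\le Ck\sup Y$ on any interval.

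In free flight $w'=-Lw$. At the collision $(w_i-w_j)\cdot\omega=-p-\varepsilon\,\omega\cdot L\omega$, so $Y$ jumps by $-2\varepsilon p\,\omega\cdot L\omega$. On the interval between $t$ and $t'$ we obtain
$$\sup Y\le e^{C|t-t'|}Y(t)+C\varepsilon k\sup Y.$$
This proves both estimates while the motion is defined.

In particular the peculiar speeds stay bounded. On short time intervals of fixed length, the spheres then split into noninteracting groups of diameter less than $r_0$. Each group lifts to $\mathbb R^3$, so collisions do not accumulate. ∎

### 4.2. A finite collision expansion

Fix an interval $[t_-,t_+]$. We recall the backward trajectories of Lanford's expansion. Start with $s$ spheres, the *roots*, in the state $Z_s$ at time $t_+$, and run the dynamics backward. At times $t_{s+1}>\dots>t_{s+m}$, called *nodes*, add new spheres.

At the node $c$, the sphere $c$ is placed at $x_{a_c}+\varepsilon\omega_c$, where $a_c<c$ is its *parent*. It has peculiar velocity $w_c$, so its velocity relative to the parent is
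$$u_c=w_c-w_{a_c}(t_c+)+\varepsilon L(t_c)\omega_c.$$
The sign of the node is $\sigma_c=\operatorname{sgn}(\omega_c\cdot u_c)$. If $\sigma_c=+$, we apply (2.2) to the pair. For either sign the pair separates backward in time. Parameters which give overlapping spheres are discarded. Define
$$Q_{s,m}G(Z_s)=\sum_{(a_c)}\int G(Z_{s+m}(t_-))\prod_c\sigma_c|\omega_c\cdot u_c|\,dt_c\,d\omega_c\,dw_c,$$
and let $|Q_{s,m}|$ be the same operator without the signs.

Read forward, such a trajectory is a *history*. The spheres follow the dynamics, and at $m$ of the collisions one colliding sphere, not a root, is removed. Its partner continues with its outgoing velocity (sign $+$) or its incoming velocity (sign $-$).

Let $|\varphi|\le1$ be a function of the roots at time $t_+$. For a configuration at time $t_-$, let $\bar\psi$ be the number of its histories, with any order of removal. Let $\psi$ be the sum over these histories of $\varphi$ times the product of the signs. The flux through a contact surface is $\varepsilon^2|\omega\cdot u|\,dt\,d\omega$, so Liouville's theorem gives the usual change of variables
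$$dZ_{s+m}(t_-)=dZ_s\prod_c\varepsilon^2|\omega_c\cdot u_c|\,dt_c\,d\omega_c\,dw_c.\tag{4.2}$$
Thus, for symmetric $G$,
$$\int\varphi\,Q_{s,m}G=\frac{\mu^m}{m!}\int\psi\,G,\qquad\int|Q_{s,m}|G=\frac{\mu^m}{m!}\int\bar\psi\,G.\tag{4.3}$$

Now consider any finite system of spheres. The *backward cluster* $B_i(t)$ consists of $i$ and of all spheres linked to $i$ by a chain of collisions at increasing times in $[t_-,t]$.

**Lemma 4.2.** *Let $(s+n+1)K\le\varepsilon^{-1/2}$. Suppose that the motion is defined on $[t_-,t_+]$ and that all backward clusters have at most $K$ elements. For every $s$-tuple $I$ of spheres,*
$$\Big|\varphi(Z_I(t_+))-\sum_{|S|\le n}\psi(Z_{I\cup S}(t_-))\Big|\le\sum_{n<|S|\le(s+n+1)K-s}\bar\psi(Z_{I\cup S}(t_-)),\tag{4.4}$$
*where $S$ runs over sets of spheres disjoint from $I$. Moreover, $|\psi|\le2^m$ on configurations of $s+m\le\varepsilon^{-1/2}$ spheres.*

*Proof.* Let $\psi_S(t)$ be the signed sum over histories starting from $Z_{I\cup S}(t)$ at time $t$. It is constant between collisions of the system.

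Fix a collision, and let $\Delta_S$ be the jump of $\psi_S$. If neither colliding sphere is in $I\cup S$, then $\Delta_S=0$. If both are, then
$$\Delta_S=-\sum_j\Delta_{S\setminus\{j\}},$$
where $j$ runs over the colliding spheres in $S$. Indeed, the histories lost are those which remove $j$ at this collision, with either sign.

In the sum over $|S|\le n$ all jumps therefore cancel, except those with $|S|=n$ and exactly one colliding sphere $j$ outside $I\cup S$. At time $t_+$ the sum equals $\varphi(Z_I(t_+))$.

Each remaining jump is a signed sum over histories of $I\cup S\cup\{j\}$ which begin by removing $j$. Extend such a history down to $t_-$ along the true motion, adding each further sphere with sign $+$ when it first meets the current set. The result involves a union of $s+n+1$ backward clusters. Its last $n+1$ removals determine the original term, so no history is obtained twice. This proves (4.4).

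For an isolated system $I\cup S'$ and $n=|S'|$, no jumps remain. Hence $|\sum_{S\subset S'}\psi_S|\le1$ for every $S'$, and Möbius inversion gives $|\psi_S|\le2^{|S|}$. ∎

**Lemma 4.3.** *Let $2K\le\varepsilon^{-1/2}$. Suppose that the motion stops in $[t_-,t_+]$, or that some backward cluster has more than $K$ elements. Then $\bar\psi(Z_{\{i\}\cup S}(t_-))\ge1$ for some root $i$ and some $S$ with $K\le|S|<2K$.*

*Proof.* Suppose that collisions accumulate at $t^*$ while all clusters have at most $K$ elements. Clusters increase with time, so they are constant on $[t_0,t^*)$ for some rational $t_0$. Spheres colliding after $t_0$ have the same cluster, and they belong to it. The system thus splits into isolated groups of at most $K$ spheres, contradicting Lemma 4.1.

So there is a first collision at which a cluster exceeds $K$ elements. This cluster has at most $2K$ elements. Its true motion gives a history as in Lemma 4.2, with the root moving freely afterwards. ∎

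## 5. Expansion of the correlations

Let $f$ be a regular solution. Until the end of Section 7 we use the grand canonical law. It gives $N$ spheres a density proportional to $\frac{\mu^N}{N!}\prod f(0,z_i)$ on configurations without overlap. Note that $N\le C\varepsilon^{-3}$. The correlation functions $F_s^0$ are defined by
$$\int\varphi F^0_s=\mu^{-s}\,\mathbb E\sum_I\varphi(Z_I(0)),$$
where $I$ runs over $s$-tuples of distinct spheres.

Fix $t\in[0,T]$. All estimates will be uniform in $t$. Let $D$ be a large integer, independent of $\varepsilon$, and put $\tau_k=kt/D$. *Layer $k$* is $[\tau_{k-1},\tau_k]$, and $Q^k_{s,m}$ are its operators. Let
$$s_D=\lceil\log^2\varepsilon\rceil,\qquad s_{k-1}=s_k^6.$$
We define approximate correlation functions by $G^0_s=F^0_s$, $G_0^k=1$ and
$$G^k_s=\sum_{m\le s_k^2}Q^k_{s,m}G^{k-1}_{s+m},\qquad1\le s\le s_k.$$
Their *correlation errors* $E^k$ are defined by the equivalent formulas
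$$E^k_H=\sum_{R\subset H}(-f(\tau_k))^{\otimes(H\setminus R)}G^k_R,\qquad G^k_S=\sum_{H\subset S}f(\tau_k)^{\otimes(S\setminus H)}E^k_H.\tag{5.1}$$

### 5.1. Diagrams

A *diagram* starts at a time $\tau_\ell$ with the particles $H_\ell=\{1,\dots,s\}$. It is built downward, for $k=\ell,\dots,1$, as follows.

1. Split $H_k$ into three sets $J_k,R_k,U_k$. The particles of $J_k$ end at $\tau_k$.
2. Attach $m_k$ nodes in layer $k$ as in Section 4.2, so that each root in $R_k\cup U_k$ carries a tree of particles.
3. The particles in the trees of $R_k$ are *real*: they collide with each other and may not overlap. Those in the trees of $U_k$ are *ghosts*: they move freely, except for the scattering at nodes of sign $+$.
4. At $\tau_{k-1}$ choose a set $H_{k-1}$ of real particles which continue. All others end.

Finally choose $J_0\subset H_0$. The particles of $H_0$ end at time $0$. We write
$$m=\sum_km_k,\qquad n=s+m,\qquad h=\sum_{k<\ell}|H_k|,\qquad\mathcal E=\sum_{c=1}^n|w_c|^2.$$
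Particles are numbered in order of appearance, and $w_c$ is the peculiar velocity with which $c$ appears. Let $\bar w_c$ be the one with which it ends. Given $C_*,\beta_*>0$, the *weight* is
$$\prod_{c=1}^nC_*e^{-\beta_*|\bar w_c|^2}\prod_{c>s}|\omega_c\cdot u_c|\,dt_c\,d\omega_c\,dw_c.\tag{5.2}$$
We only consider diagrams with $n\le(D+1)s_0$. This bound is at most a power of $|\log\varepsilon|$.

**Lemma 5.1.** *There are $C_1\ge1$ and $\beta'\in(0,\beta_*)$, independent of $D$, with the following property. For fixed top states, the total weight of the diagrams with given $m$ and $h$ is at most*
$$4^D\,C_1^{s+h}\,(C_1/\sqrt D)^m\,e^{-3\beta'\sum_{c\le s}|w_c|^2}.$$

*Proof.* Extend each peculiar velocity by $w_c$ above the life of the particle and by $\bar w_c$ below it. Apply (4.1) between nodes and layer boundaries. A node changes $\sum(1+|w|^2)$ by a factor $1+O(\varepsilon)$, and $(1+C\varepsilon n)^{n+D}\to1$. So at all times
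$$C^{-1}(n+\mathcal E)\le\sum_c(1+|w_c(\cdot)|^2)\le C(n+\mathcal E),\tag{5.3}$$
with $C$ independent of $D$. The first product in (5.2) is therefore at most $C^ne^{-4\beta'\mathcal E}$ for a suitable $\beta'$.

Layer $k$ contains at most $n_k=|H_k|+m_k$ particles. For a node in this layer,
$$\sum_{a_c}|u_c|\le C\sqrt{n_k(n+\mathcal E)}\,(1+|w_c|).$$
Also $(n+\mathcal E)^{m/2}e^{-\beta'\mathcal E}\le C^nn^{m/2}$. Summing over parents and integrating the node variables leaves the stated Gaussian, a factor $C^n$, and
$$\prod_k\frac{(T/D)^{m_k}}{m_k!}(n_kn)^{m_k/2}\le\Big(\frac{eT}D\Big)^m\prod_k\Big(\frac{n_k}{m_k}\Big)^{m_k/2}\prod_k\Big(\frac n{m_k}\Big)^{m_k/2}\le\Big(\frac{eT}{\sqrt D}\Big)^me^{s+h}.$$
Here we used $\prod_k(m/m_k)^{m_k}\le D^m$. There are at most $4^D2^{m+h}$ sequences $(m_k,|H_k|)$, and for each of them at most $C^{n+h}$ choices of the sets. ∎

### 5.2. Cancellation of the independent trees

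Let $\tilde f_k$ be the signed sum over ghost trees in layer $k$ with one root and at most $s_k^2$ nodes, with a factor $f(\tau_{k-1})$ for each particle at the bottom.

**Lemma 5.2.** *There is $\beta_1\in(0,\beta]$ such that, for every sufficiently large $D$, the functions $e_k=\tilde f_k-f(\tau_k)$ satisfy $|e_k|\le\varrho_\varepsilon e^{-\beta_1|w|^2}$ with $\varrho_\varepsilon\to0$.*

*Proof.* Use Lemma 5.1 with $(C_*,\beta_*)=(C_0,\beta)$, and take $C_1/\sqrt D\le1/2$. For $\varepsilon=0$ its proof applies to ghost trees of any size. It also bounds the remainder of the iterated Duhamel formula for (2.3). Hence $f(\tau_k)$ is the sum of all trees with $\varepsilon=0$, and both series have terms bounded by $C2^{-m}e^{-3\beta'|w|^2}$.

Lift a tree to $\mathbb R^6$ and use the velocities $v$ of the new particles as variables. All velocities are then independent of $\varepsilon$, and the positions change by at most $m\varepsilon$. By the continuity of $f$ and (2.4), each term converges uniformly for bounded $w$. We may take $\beta_1=\beta'$. ∎

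From now on $C_*=2\max(C_0,1)$ and $\beta_*=\beta_1$, and $C_1,\beta'$ are the corresponding constants of Lemma 5.1. We fix $D$ so that Lemma 5.2 holds and $C_1/\sqrt D\le e^{-3}$. Further constants may depend on $D$. We may assume $\sqrt\varepsilon\le\varrho_\varepsilon\le1$, and we include in the weight the factor $\varrho_\varepsilon^{\sum_k|J_k|}$.

Two living particles *touch* if their distance is at most $\varepsilon$, or at most $2\varepsilon$ at time $0$. The contact of a new particle with its parent at the time of the node is not counted.

A root in $R_k\cup U_k$ is *touched* if, during layer $k$, a particle of its tree touches any other particle of the trees of that layer. An element of $H_0$ is touched if it touches another element of $H_0$ at time $0$. Let $d_k$ count the elements of $H_k$ which lie in $J_k$ or are touched. We call $d=\sum_kd_k$ the number of *defects*. Level $k$ is *reduced* if
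$$|H_k|\le d_k+|H_{k-1}|+m_k/s_D,\tag{5.4}$$
where $H_{-1}=\emptyset$ and $m_0=0$.

**Lemma 5.3.** *For $1\le s\le s_\ell$, the function $|E^\ell_s|$ is bounded by the total weight of the diagrams in which all levels are reduced.*

*Proof.* Let $\ell=0$. Let $\chi_i$ indicate that no center of the random initial configuration is within $\varepsilon$ of $x_i$. By the definition of the ensemble,
$$F^0_R=f(0)^{\otimes R}\,\mathbf 1_{\text{no overlap in }R}\ \mathbb E\prod_{i\in R}\chi_i.$$
Let $J_0$ consist of the untouched elements of $H$. In (5.1), each $i\in J_0$ produces a factor $\chi_i-1$. The corresponding balls are disjoint, and $F_j^0\le f(0)^{\otimes j}$. So they are all occupied with probability at most $(C\mu\varepsilon^3)^{|J_0|}$. Hence $|E_H^0|\le2^{|H|}(C\varepsilon)^{|J_0|}f(0)^{\otimes H}$, as required.

For $k\ge1$, substitute $-f(\tau_k)=e_k-\tilde f_k$ in (5.1):
$$E^k_H=\sum_{H=J\sqcup R\sqcup U}e_k^{\otimes J}\,(-\tilde f_k)^{\otimes U}\,G^k_R.$$
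Expand $\tilde f_k$ and $G_R^k$ in trees, and expand $G^{k-1}$ by (5.1). This gives the construction of layer $k$, with a factor $E^{k-1}_{H_{k-1}}$ at the bottom. Terms with $m_k>s_k^2$ satisfy (5.4), because $|H|\le s_k$.

On terms with $m_k\le s_k^2$ the truncations impose no further restriction. Call a root *independent* if it is untouched and its tree contains no element of $H_{k-1}$. Moving an independent root between $R$ and $U$ reverses the sign of the term. It changes no trajectory, no other factor, and no root's independence. Applied to the smallest independent root, this involution cancels all terms which have one.

The remaining terms satisfy (5.4). We take absolute values and use induction on $k$. ∎

## 6. Estimates for the diagrams

Let $\Lambda$ be the measure on diagrams obtained by integrating the weight over the top states against $e^{\beta'\sum_{c\le s}|w_c|^2}dZ_s$. The main estimate says that a positive proportion of defects is superexponentially rare.

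**Proposition 6.1.** *Let $\lambda,\theta\in(0,1)$. If $\varepsilon$ is small enough, then for all $\ell$ and all $1\le s\le n\le(D+1)s_0$,*
$$\Lambda(\text{diagrams with }n\text{ particles and }d\ge\lambda n)\le\theta^n.$$

It has the following consequence.

**Proposition 6.2.** *Let $\theta\in(0,1)$. If $\varepsilon$ is small enough, then for $1\le k\le D$ and $1\le s\le s_k$,*
$$\int|E^k_s|\,e^{\beta'\sum|w_i|^2}\le\theta^s,\tag{6.1}$$
$$\int|Q^k_{s,m}|\,|G^{k-1}_{s+m}|\le C^se^{-m}\qquad(s+m\le s_{k-1}).\tag{6.2}$$

*Proof of Proposition 6.2.* Consider diagrams in which the levels below the top are reduced. Choose $\lambda_0\in(0,1)$ with $C_1^{\lambda_0}\le e$. By Lemma 5.1, those with $m$ nodes and $h\le\lambda_0n$ have measure at most $(n+1)C^se^{-2m}$.

By (5.4), $|H_j|\le d+m/s_D$ below the top. So $h>\lambda_0n$ implies $d\ge\lambda_0n/(2D)$, and Proposition 6.1 bounds the measure of these diagrams by $e^{-2n}$. Altogether, the diagrams with at least $m_*$ nodes have measure at most $C_2^se^{-m_*}$. Expanding $G^{k-1}$ by (5.1) and Lemma 5.3 gives (6.2).

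For (6.1) the top level is also reduced. Take $m_*=Ns$, where $C_2e^{-N}\le\theta/2$. Diagrams with fewer nodes have $d\ge s-m/s_D\ge n/(2N+2)$. By Proposition 6.1 they contribute at most $\sum_{n\ge s}(\theta/4)^n\le\theta^s/2$. ∎

*Proof of Proposition 6.1.* We write $P$ for any quantity bounded by a fixed power of $|\log\varepsilon|$. In particular $n\le P$.

**Step 1: a reference measure.** Regard the parents, the signs and the sets as free discrete parameters. Let $\nu$ be counting measure on them, multiplied by
$$e^{-\beta'\mathcal E}dZ_s\prod_{c>s}dt_c\,d\omega_c\,dw_c.$$
There are at most $C^n$ choices of signs and sets, and at most $n^m$ choices of parents. The ordered times have volume at most $T^m/m!$. So $\nu$ has mass at most $C^n$. More generally:

(∗) If, at each of $q$ prescribed nodes, the preceding parameters and the time of the node leave at most $\kappa n$ choices of parent, then the measure is at most $C^n\kappa^q$.

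On parameters which define a diagram, $\Lambda=W\nu$ with
$$W\le C^n\varrho_\varepsilon^{\sum|J_k|}e^{-2\beta'\mathcal E}\prod_c|u_c|.$$
By (5.3), $\sum_{a_c}|u_c|^2\le C(n+\mathcal E)(1+|w_c|^2)$. Hence $\int W^2d\nu\le C^n$, even without the factors $\varrho_\varepsilon$. By the Cauchy–Schwarz inequality, the diagrams with $\sum|J_k|\ge\lambda n/2$ contribute at most $C^n\varrho_\varepsilon^{\lambda n/2}$. For the others it suffices to prove the proposition with $\nu$ in place of $\Lambda$.

Call a set *negligible* if its $\nu$-measure is at most $o(1)^n$, uniformly in $n$. The set $\mathcal E>n|\log\varepsilon|$ is negligible. By (5.3) we may therefore assume that all peculiar speeds are at most some $V\le P$. With this restriction, the Lebesgue measure of all parameters, summed over the discrete choices, is at most $P^n$.

Put $r=\varepsilon^{3/4}$ and $\eta=\varepsilon^{4/5}$. A node is *short* if the next node, or time $0$, is within $\eta$ of it. For fixed $\kappa>0$, the diagrams with at least $\kappa n$ short nodes have measure at most $P^n\eta^{\kappa n}$. They are negligible.

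**Step 2: few particles are crowded.** A particle is *crowded* at a given time if another living particle is within distance $r$.

Fix $\kappa'>0$, the discrete parameters, a time $t_*$, and the number $m'$ of nodes above $t_*$. The part of the diagram above $t_*$ depends only on the top states and the variables of these nodes. Let $B$ be the set of their values for which this part is defined, has peculiar speeds at most $V$, and has at least $\kappa'n$ crowded particles at $t_*$. We claim that its Lebesgue measure satisfies
$$|B|\le P^n\varepsilon^{\kappa'n/40}.\tag{6.3}$$

Let $\Pi$ be the product of $|\omega_c\cdot u_c|$ over these nodes. Let $Z$ list the state of each particle at the lowest time of its life in $[t_*,\tau_\ell]$. By (4.2),
$$\int_B\Pi^2=\mu^{m'}\int\sum\Pi\;dZ,\tag{6.4}$$
where the sum is over the forward evolutions from $Z$ which give an element of $B$. Such an evolution is determined by $Z$ and the removal times.

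For a group evolving by itself, the sum of $|\omega\cdot u|$ over the possible times of its next removal is at most $P$. For real particles this follows from Lemma 4.1, applied in each layer. For ghosts it holds because two free particles meet at most $P$ times.

At time $t_*$ there is a forest with $q=\lceil\kappa'n/2\rceil$ edges, each joining particles at distance at most $r$. Take its components as initial groups, the other particles being singletons. Going forward in time, merge two groups whenever a collision or a removal involves both. Every particle is eventually in a group with a top particle, so there are at least $m'-q$ mergers.

Fix the forest, the pairs which cause the mergers, and the order of the mergers and removals. There are at most $P^n$ choices. Represent the positions in $Z$ by $(I+tA)^{-1}x\in\mathbb R^3/\Gamma$, each at its own time $t$. Use as variables:

- the peculiar velocities;
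- the differences of positions along the forest edges and the merging pairs;
- one position for each final group.

Before a merger, the motion of each group is determined up to a translation (2.1) by its internal variables and removal times. Given these, the prescribed pair can meet only if the new difference lies in a tube of volume $P\varepsilon^2$. Each forest edge contributes at most $Cr^3$. Summing and integrating from the last event to the first, we get
$$\int_B\Pi^2\le P^n\mu^{m'}r^{3q}\varepsilon^{2(m'-q)}=P^n\varepsilon^{q/4}.$$
Integrating the $w_c$ in reverse order gives $\int_B\Pi^{-1/2}\le P^n$. Hölder's inequality,
$$|B|\le\Big(\int_B\Pi^2\Big)^{1/5}\Big(\int_B\Pi^{-1/2}\Big)^{4/5},$$
now proves (6.3).

Apply (6.3) with $t_*=t_c$, and then sum over $c$ and integrate the remaining parameters. Outside a negligible set, fewer than $\kappa'n$ particles are crowded just above each node. By (∗), the remaining diagrams in which at least $\kappa n$ nodes have a crowded parent have measure at most
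$$C^n(\kappa')^{\kappa n}.\tag{6.5}$$

**Step 3: many marked vertices are minimal.** The *vertices* are the top particles and the nodes. Each vertex $c$ creates a *line* of the particle $c$. A node of sign $+$ also creates a new line of its parent. A line lasts until its particle ends or is the parent at a node of sign $+$. It is straight down to its first touch.

The *predecessor* of a node is the vertex which created the line to which the node is attached. This makes the vertices into a forest, which depends only on the parents and signs.

A vertex is *marked* if one of its lines has a touch. It is *minimal* if it is marked and has no marked strict descendant.

Our diagrams have at least $\lambda n/(2D+2)$ touched roots at some level. The trees of these roots are disjoint, and each vertex creates at most two lines. So there are at least $\lambda_1n$ marked vertices, where $\lambda_1=\lambda/(4D+4)$.

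Let $\kappa\le\lambda_1/6$, and suppose that there are fewer than $3\kappa n$ minimal vertices. The marked vertices and their ancestors form a subforest $\mathcal S$ whose leaves are the minimal vertices. It has fewer than $3\kappa n$ top vertices, hence at least $\lambda_1n/2$ nodes.

Prescribe the set $\mathcal S$ and the number of children in $\mathcal S$ of each of its vertices. There are at most $C^n$ choices. When a node of $\mathcal S$ is attached, its predecessor must be an existing vertex of $\mathcal S$ which still lacks a child. The missing children of distinct existing vertices lead to distinct leaves. So there are at most $3\kappa n$ such vertices, and at most $6\kappa n$ possible parents. By (∗), these diagrams have measure at most
$$C^n(6\kappa)^{\lambda_1n/2}.\tag{6.6}$$

**Step 4: minimal vertices give independent small factors.** Call a vertex *regular* if it is a top vertex, or a node which is not short and whose parent is not crowded. It remains to treat the diagrams with at least $\kappa n$ regular minimal vertices.

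For such a vertex $c$, let $t_c'$ be the largest time at which one of its lines has a touch, and choose a partner line for this touch. If $c$ is a node, then
$$t_c-t_c'\ge\eta.\tag{6.7}$$
Indeed, during the time $\eta$ no particle is added, the two particles of the node separate, and all others are too far away, since $V\eta+\varepsilon\ll r$.

Draw an arrow from $c$ to the creator of its partner, if this is a different vertex. A graph of outdegree at most one is 3-colorable. So we can select regular minimal vertices $c_1,\dots,c_q$, with $q\ge\kappa n/3$, with no arrow between them. Order them so that $t'_{c_1}\ge\dots\ge t'_{c_q}$.

Let $\mathcal D_j$ consist of the lines created by $c_j$ and its descendants. These sets are disjoint. Strict descendants of $c_j$ are unmarked, so the lines of $\mathcal D_j$ touch nothing above $t'_{c_j}$. The partner of $c_j$ is either its other line or a line outside all the $\mathcal D_i$.

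Fix all discrete parameters, the selected vertices, their order and their partners. There are at most $P^n$ choices. Let $\xi_j=(\omega_{c_j},w_{c_j})$ if $c_j$ is a node, and let $\xi_j$ be its state if it is a top vertex. Fix all other continuous variables.

For each $j$, construct the diagram with $\mathcal D_j,\dots,\mathcal D_q$ deleted. A parent at a deleted node of sign $+$ simply ends there. Run this construction as long as it is defined and has peculiar speeds at most $V$. It does not depend on $\xi_j,\dots,\xi_q$. For the diagrams being estimated, it gives the correct positions of all remaining particles down to $t'_{c_j}$.

Let $\mathcal A_j$ be the event that a straight line issued from $c_j$ comes within $2\varepsilon$ of its prescribed partner, at a time satisfying (6.7) if $c_j$ is a node. The state of the parent is taken from the diagram with deletions. So is the partner, unless it is the other straight line of $c_j$. Our diagrams lie in $\bigcap_j\mathcal A_j$, and $\mathcal A_j$ does not depend on $\xi_{j+1},\dots,\xi_q$. We claim that
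$$\int_{|w_{c_j}|\le V}\mathbf 1_{\mathcal A_j}\,d\xi_j\le P\varepsilon^{2/15}.\tag{6.8}$$

For a top vertex with given $w$, the position must lie in a tube of volume $P\varepsilon^2$, which gives (6.8).

For a node, lift to $\mathbb R^3$ and use the frame of the parent just above the node. The velocity $y$ of a new line, or the relative velocity of the two new lines, is one of
$$u,\qquad(u\cdot\omega)\omega,\qquad u-(u\cdot\omega)\omega,\qquad u-2(u\cdot\omega)\omega.$$
The images of $\mathbf 1_{|u|\le P}\,d\omega\,du$ under these maps have densities at most $P$, $P|y|^{-2}$, $P|y|^{-1}$ and $P$, respectively. They are supported in $|y|\le P$. So a set of values of $y$ with volume $\upsilon$ has a preimage of measure at most $P\upsilon^{1/3}$.

The event $\mathcal A_j$ requires $|\zeta y-\gamma(\zeta)|\le3\varepsilon$ for some elapsed time $\zeta\in[\eta,T]$. Here $\gamma$ is one of at most $P$ paths, given by lifts of the partner or by lattice vectors. These paths are independent of $\xi_j$ and have Lipschitz constant at most $P$. Discretizing $\zeta$ with mesh $\varepsilon/P$ covers the possible $y$ by balls of radius $C\varepsilon/\zeta$. Their total volume is at most
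$$\frac P\varepsilon\int_{\eta/2}^\infty\frac{\varepsilon^3}{\zeta^3}\,d\zeta\le P\frac{\varepsilon^2}{\eta^2}=P\varepsilon^{2/5}.$$
This proves (6.8).

Integrating in the order $\xi_q,\dots,\xi_1$ bounds the measure of the diagrams of this step by $P^n\varepsilon^{2\kappa n/45}$. They are negligible.

Finally, choose $\kappa$ so that (6.6) is at most $(\theta/3)^n$, and then $\kappa'$ so that (6.5) is at most $(\theta/3)^n$. For small $\varepsilon$ the negligible sets together obey the same bound. ∎

## 7. Proof of the main results

*Proof of Theorem 2.2.* Let $\Omega_k$ be the event that the motion is defined on $[0,\tau_k]$ and that, in each layer $j\le k$, all backward clusters have at most $s_j^3$ elements. Define $F_s^k$ by
$$\int\varphi F^k_s=\mu^{-s}\,\mathbb E\Big[\mathbf 1_{\Omega_k}\sum_I\varphi(Z_I(\tau_k))\Big].$$
In particular $F_0^k=\mathbb P(\Omega_k)$.

**Step 1: removal of the truncations.** We prove by induction that
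$$\delta_k:=\max_{0\le s\le s_k}\|F^k_s-G^k_s\|_{L^1}\le e^{-s_k^2/2}.\tag{7.1}$$
We have $\delta_0=0$. Let $k\ge1$, $\bar s=s_k$ and $B=\varepsilon^{-8\bar s^2}$. Note that $|\log\varepsilon|\le\bar s^{1/2}$ and $\delta_{k-1}\le e^{-\bar s^{12}/2}$. For $1\le s\le\bar s$ and $s+m\le\bar s^6$, formulas (4.3) and (6.2) give
$$\mu^{-s}\,\mathbb E\Big[\mathbf 1_{\Omega_{k-1}}\sum_I\sum_{|S|=m}\min\big(\bar\psi(Z_{I\cup S}(\tau_{k-1})),B\big)\Big]\le C^se^{-m}+B\mu^m\delta_{k-1}\le2C^se^{-m}.\tag{7.2}$$
Lemma 4.3 and (7.2) with $s=1$ yield
$$\mathbb P(\Omega_{k-1}\setminus\Omega_k)\le C\mu e^{-\bar s^3}\le e^{-\bar s^3/2}.\tag{7.3}$$
This settles the case $s=0$ of (7.1).

For $s\ge1$ and $|\varphi|\le1$, apply Lemma 4.2 on $\Omega_k$ with $n=\bar s^2$ and $K=\bar s^3$. There are at most $C\varepsilon^{-3}$ spheres and $|\psi|\le2^{|S|}$, so
$$\sum_I\Big(1+\sum_{|S|\le n}|\psi|\Big)\le B.$$
The left side of (4.4) is thus at most $B$, and we may replace $\bar\psi$ by $\min(\bar\psi,B)$ on the right. We sum over $I$, take expectations and bound the remainder by (7.2).

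In the main terms we replace $\Omega_k$ by $\Omega_{k-1}$, and then $F^{k-1}$ by $G^{k-1}$. By (4.3) they become $\int\varphi G_s^k$. Hence
$$\Big|\int\varphi\,(F^k_s-G^k_s)\Big|\le2C^{\bar s}e^{-\bar s^2}+Be^{-\bar s^3/2}+B\delta_{k-1}\le e^{-\bar s^2/2}.$$
This proves (7.1). In particular $\mathbb P(\Omega_D^c)=O(\varepsilon^\infty)$.

**Step 2: upper deviations.** Let $0\le\varphi\le(1+|w|)^p$, $b=\int\varphi f(t)$ and $s=s_D$. By (7.1) and (6.1) for one particle,
$$\mathbb P\big(\Omega_D,\ \max_i|w_i(t)|>|\log\varepsilon|\big)\le\mu\big(\delta_D+Ce^{-\beta'\log^2\varepsilon}\big)=O(\varepsilon^\infty).$$
So we may replace $\varphi$ by $\tilde\varphi=\varphi\mathbf 1_{|w|\le|\log\varepsilon|}\le P$. By (5.1), (6.1) and (7.1), for small $\varepsilon$,
$$\int\tilde\varphi^{\otimes s}F_s^D\le(b+\theta)^s+P^se^{-s^2/2}.$$
The sum of $\tilde\varphi^{\otimes s}$ over tuples of distinct spheres is at least $(\sum_i\tilde\varphi(z_i)-sP)_+^s$. Markov's inequality gives
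$$\mathbb P\Big(\Omega_D,\ \varepsilon^2\sum_i\tilde\varphi(z_i(t))>b+3\theta\Big)\le\frac{(b+\theta)^s+P^se^{-s^2/2}}{(b+2\theta)^s}=O(\varepsilon^\infty).$$

**Step 3: a fixed number of spheres.** The law (2.5) is the grand canonical law conditioned on $N=M$. The probabilities $\pi_N$ of having $N$ spheres satisfy
$$\frac MN(1-CN\varepsilon^3)\,\pi_{N-1}\le\pi_N\le\frac MN\,\pi_{N-1}.$$
They increase up to $N=(1-C\varepsilon)M$ and decrease after $N=M$. Since $M\varepsilon^2=\alpha$ and $N\le C\varepsilon^{-3}$,
$$\pi_M\ge(1-C\varepsilon)^{C\varepsilon M+1}\max_N\pi_N\ge c\,\varepsilon^3.$$
All bounds $O(\varepsilon^\infty)$ therefore hold under (2.5).

Under (2.5) the empirical mass is exactly $\alpha$. Lower deviations thus follow by applying Step 2 to $K-\min(\varphi,K)$, with $K$ large and fixed. For general $\varphi$ we treat its positive and negative parts separately. ∎

*Proof of Theorem 2.1.* By Proposition 3.1, $f=g(t,w)$ is a regular solution. Apply Theorem 2.2 and divide by $M\varepsilon^2=|\mathbb T_t|\int g(t)\,dw$. ∎

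## 8. Entropy formulas

Taking $\varphi=|w|^2$, $w\otimes w$ and $|w|^2w$ in Theorem 2.1 gives the convergence of the internal energy, the kinetic stress and the heat flux.

For the entropy, let $j$ be a positive integer and tile $[-j,j]^3$ by cubes of side $1/j$. Let $N_q(t)$ be the number of simulated atoms whose peculiar velocity lies in the cube $q$. The Boltzmann entropy per particle of the configuration is
$$S_{M,j}(t)=-\sum_q\frac{N_q(t)}M\log\frac{\varepsilon^2j^3N_q(t)}{|\mathbb T_t|}.$$

**Corollary 8.1.** *In Theorem 2.1, suppose that $g_0$ is also bounded below by a Gaussian, and let $\rho=\int g\,dw$. For every $t\in[0,T]$, with the inner limit taken in probability,*
$$\lim_{j\to\infty}\lim_{M\to\infty}S_{M,j}(t)=S(t):=-\frac1{\rho(t)}\int g\log g\,dw.$$
*The function $S$ is nondecreasing. It is strictly increasing unless $L+L^{\mathsf T}$ is a multiple of $I$ on some time interval.*

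*Proof.* The inner limit follows from Theorem 2.1 for indicators of cubes. The outer limit follows from the continuity of $g$ and its Gaussian bound.

Dropping the gain term shows that a Gaussian lower bound persists. This justifies the identity
$$S'=-\rho^{-1}\int\mathbb Cg\,\log g\,dw\ge0.$$
If $S$ is constant on an interval, then $g$ is Maxwellian there and $\mathbb Cg=0$. The terms of degree two in $\partial_t\log g=Lw\cdot\partial_w\log g$ then force $w\cdot Lw$ to be a multiple of $|w|^2$. ∎

The function $S$ is the entropy per particle studied in [13]. For simple shear it increases strictly for all time, although the particle dynamics is reversible and preserves phase space volume.

## 9. Conclusions

For hard spheres, the homoenergetic solutions are the Boltzmann–Grad limit of objective molecular dynamics for as long as the cell does not collapse. Results on the long time behavior of (1.2) for hard spheres, with data as in Theorem 2.1, therefore describe the Newtonian system in the iterated limit $M\to\infty$, $t\to\infty$. This applies in particular to the viscous heating studied in [14, 16].

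We have not obtained a rate of convergence, or a quantitative range of times growing with $M$. The self-similar profiles of [13] concern Maxwell molecules, whose force law has infinite range, and they are not covered by the present theorem.

## References

1. R. K. Alexander, *The infinite hard sphere system*, Ph.D. thesis, Berkeley, 1975.
2. A. V. Bobylev, Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems, J. Stat. Phys. 88 (1997).
3. A. V. Bobylev, A. Nota, J. J. L. Velázquez, Self-similar asymptotics for a modified Maxwell–Boltzmann equation in systems subject to deformations, Comm. Math. Phys. 380 (2020).
4. C. Cercignani, Existence of homoenergetic affine flows for the Boltzmann equation, Arch. Ration. Mech. Anal. 105 (1989).
5. C. Cercignani, R. Illner, M. Pulvirenti, *The Mathematical Theory of Dilute Gases*, Springer, 1994.
6. K. Dayal, R. D. James, Nonequilibrium molecular dynamics for bulk materials and nanostructures, J. Mech. Phys. Solids 58 (2010).
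7. Y. Deng, Z. Hani, X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.
8. Y. Deng, Z. Hani, X. Ma, Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory, arXiv:2503.01800.
9. Y. Deng, N. Jiang, Y. Wu, Long time derivation of the Boltzmann equation from dynamics of short-range potentials, arXiv:2611.20208.
10. R. Duan, S. Liu, The Boltzmann equation for uniform shear flow, Arch. Ration. Mech. Anal. 242 (2021).
11. I. M. Gamba, V. Panferov, C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, Arch. Ration. Mech. Anal. 194 (2009).
12. R. Illner, On the number of collisions in a hard sphere particle system in all space, Transport Theory Statist. Phys. 18 (1989).
13. R. D. James, A. Nota, J. J. L. Velázquez, Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy, arXiv:1710.03653.
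14. R. D. James, A. Nota, J. J. L. Velázquez, Long time asymptotics for homoenergetic solutions of the Boltzmann equation. Collision-dominated case, arXiv:1808.06941.
15. R. D. James, K. Qi, L. Wang, On the kinetic description of the objective molecular dynamics, arXiv:2307.16814.
16. B. Kepka, Longtime behavior of homoenergetic solutions in the collision dominated regime for hard potentials, Pure Appl. Anal. 6 (2024), 415–454.
17. O. E. Lanford, Time evolution of large classical systems, Lecture Notes in Physics 38, Springer, 1975.
18. A. W. Lees, S. F. Edwards, The computer study of transport processes under extreme conditions, J. Phys. C 5 (1972).
19. OpenAI, The Boltzmann–Grad limit for stable radial potentials on regular kinetic intervals, preprint, 2026, github.com/openai/math.
20. M. Pulvirenti, S. Simonella, The Boltzmann–Grad limit of a hard sphere system: analysis of the correlation error, Invent. Math. 207 (2017).
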